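\documentclass[10pt]{amsart}
\usepackage[totalwidth=440pt, totalheight=640pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oQ}{\overline{\QQ}}
\newcommand{\oQp}{\overline{\QQ}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
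\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Anticyclotomic $p$-adic heights]
{Non-degeneracy of anticyclotomic $p$-adic heights on CM abelian varieties of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G50, 11G15, 11J95, 11R23}

\keywords{$p$-adic height, complex multiplication, anticyclotomic extension, biextension, semi-abelian variety, analytic subgroup theorem}

\begin{abstract}
Let $A$ be an abelian variety with real multiplication over a totally real field, which acquires complex multiplication over a quadratic extension $K$. Its anticyclotomic $p$-adic height pairings are given by alternating matrices. For every prime $p$, and for the anticyclotomic character attached to any $p$-adic embedding of $K$, we prove that the entries above the diagonal are linearly independent over $\oQ$. For a CM elliptic curve over $\QQ$, it follows that the anticyclotomic pairing is non-degenerate in rank two and has the smallest possible radical in rank three. In rank two, the height is then non-degenerate for all but at most two $\ZZ_p$-extensions of $K$. Moreover, at a good ordinary prime $p>3$, the anticyclotomic $p$-adic $L$-function has a zero of order exactly two if and only if the $p$-primary Tate--Shafarevich group is finite.
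\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a totally real number field and let $K$ be a totally imaginary quadratic extension of $F$, with non-trivial automorphism $c$. Let $A$ be an abelian variety of dimension $g$ over $F$ such that
\begin{equation}\label{eq:CM}
L:=\End(A_K)\otimes\QQ \ \text{ is a CM field of degree } 2g,
\qquad \End(A_F)\otimes \QQ=L^+,
\end{equation}
where $L^+$ is the maximal totally real subfield of $L$. The basic example is an elliptic curve over $F=\QQ$ with complex multiplication by $K=L$. We call \emph{rank} of $A$ the dimension $r$ of $A(F)\otimes\QQ$ over $L^+$, and we fix points
\begin{equation}\label{eq:P}
P_1,\dots,P_r\in A(F)
\end{equation}
forming a basis of this space.

Let $p$ be a prime. To each $p$-adic additive character $\rho$ of the id\`ele class group of $K$, and in particular to each $\ZZ_p$-extension of $K$, is attached a height pairing $\langle\cdot,\cdot\rangle_\rho$ on $A(K)$. Its non-degeneracy is one of the two hypotheses under which Schneider \cite{Sc85} and Perrin-Riou \cite{PR84,PR92} obtain the order of vanishing predicted by the $p$-adic Birch and Swinnerton-Dyer conjecture. The other one is the finiteness of the $p$-primary Tate--Shafarevich group. For the cyclotomic character, non-degeneracy is Schneider's conjecture. For an \emph{anticyclotomic} character, that is when $\rho\circ c=-\rho$, the action of $c$ can force a radical, and one expects this radical to be as small as possible. See \cite{BD95} and \cite{MR02} for precise conjectures on elliptic curves which do not have complex multiplication by $K$.

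For CM varieties, the known non-vanishing theorems concern a single height. Bertrand \cite{Be82,Be84} proved by transcendence methods that a rational point of infinite order on a CM elliptic curve over $\QQ$ has non-zero height at the ordinary primes. Rubin \cite[Appendix]{AH06} applied Bertrand's work in the anticyclotomic tower. In higher dimension, Burungale and Disegni \cite{BD20} proved by automorphic methods that the cyclotomic pairing is non-zero for almost all twists in certain anticyclotomic families of sign $-1$. In rank two, the regulators of CM elliptic curves have been computed one curve and one prime at a time, recently in \cite{Ba26} and \cite{Ca26}. We know of no earlier theorem giving their non-vanishing in general (compare \cite[\S 15]{Ba26}).

Our aim is to settle the anticyclotomic problem in ranks two and three, for all primes $p$. After extension of scalars, $\langle\cdot,\cdot\rangle_\rho$ is described by $r\times r$ matrices $H_\tau(\rho)$ indexed by the embeddings $\tau$ of $L$, and these matrices are alternating when $\rho$ is anticyclotomic. The anticyclotomic characters are spanned by characters $\rho_\iota$ attached to the embeddings $\iota:K\to\oQp$. If $F=\QQ$, then $\rho_\iota$ is, up to a scalar, the character of the anticyclotomic $\ZZ_p$-extension. Our main result, Theorem \ref{thm:main}, is that for any $r$ and any $\iota$ the $gr(r-1)/2$ numbers
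\[
H_\tau(\rho_\iota)_{i,j}\qquad (\tau \text{ modulo complex conjugation},\ 1\le i<j\le r)
\]
are linearly independent over $\oQ$, even modulo the space spanned by $1$ and the logarithms of algebraic numbers. This has the following consequences.
\begin{itemize}
\item If $r=2$, the pairing $\langle\cdot,\cdot\rangle_{\rho_\iota}$ is non-degenerate. If moreover $F=\QQ$, the height is non-degenerate for the anticyclotomic $\ZZ_p$-extension, and in fact for all but at most $2g$ of the $\ZZ_p$-extensions of $K$ (Corollary \ref{cor:ranktwo}).
\item If $r=3$, the radical of $\langle\cdot,\cdot\rangle_{\rho_\iota}$ is as small as parity allows, and it lies in no proper subspace defined over $\oQ$. For any $r\ge2$, the radical contains no point of infinite order of $A(K)$ (Corollary \ref{cor:radical}).
\item Let $E/\QQ$ be an elliptic curve of rank two with complex multiplication by $\cO_K$, and let $p>3$ be a good ordinary prime. The restriction of Katz's $p$-adic $L$-function to the anticyclotomic line vanishes to order exactly two if and only if $\Sha(E/\QQ)[p^\infty]$ is finite (Theorem \ref{thm:Katz}).
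\end{itemize}

As in Bertrand's work, the idea is to read a local height as a logarithm on an extension of $A$ by a torus. In Section \ref{sec:G} we construct such an extension $G$ on which the complex multiplications act. Half of the eigenspaces of $\Lie G$ lie in the Lie algebra of the torus. On them the local height, which is a linear form on $\Lie G$ with a priori transcendental coefficients, has algebraic coefficients. The symmetry of the Poincar\'e biextension exchanges this half with the other one. We conclude with the $p$-adic version \cite{Ma10,FP15} of W\"ustholz's analytic subgroup theorem \cite{Wu89}. The same theorem is applied in \cite{BSW26} to eigencomponents of abelian logarithms.

The method gives linear independence only. It does not prove Schneider's conjecture in rank two, nor the maximality of the anticyclotomic rank for $r\ge4$, since both ask for the non-vanishing of a polynomial of degree at least two in the local heights.

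\section{Notations}\label{sec:notations}

We fix an embedding $\oQ\subset\oQp$. We denote by $\log:\oQp^\times\to\oQp$ the branch of the logarithm with $\log p=0$, and by
\[
\cL\subset\oQp
\]
the $\oQ$-vector space spanned by $1$ and by the numbers $\log\alpha$ for $\alpha\in\oQ^\times$.

\subsection{Logarithms of algebraic groups}
Let $\mathbf G$ be a commutative algebraic group over $\oQp$. We denote by $\mathbf G_f$ the subgroup of $\mathbf G(\oQp)$ formed by the points which generate a relatively compact subgroup. The logarithm
$\log_{\mathbf G}:\mathbf G_f\to\Lie\mathbf G$
is a group morphism, functorial in $\mathbf G$. For an abelian variety, or an extension of an abelian variety by a vector group, we have $\mathbf G_f=\mathbf G(\oQp)$, and the logarithm is surjective with torsion kernel.

\begin{theorem}[$p$-adic analytic subgroup theorem, {\cite[Theorem 1]{Ma10}, \cite{FP15}}]\label{thm:AST}
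Let $\mathbf G$ be a commutative algebraic group over $\oQ$, let $\gamma\in\mathbf G(\oQ)\cap\mathbf G_f$, and let $W$ be a $\oQ$-subspace of $\Lie\mathbf G$ such that $\log_{\mathbf G}\gamma\in W\otimes\oQp$. Then there is an algebraic subgroup $B$ of $\mathbf G$, defined over $\oQ$, with $\gamma\in B(\oQ)$ and $\Lie B\subseteq W$.
\end{theorem}

In particular, if $\gamma$ generates a Zariski dense subgroup, no non-zero linear form defined over $\oQ$ vanishes at $\log_{\mathbf G}\gamma$.

\subsection{Complex multiplication}
We keep the hypothesis \eqref{eq:CM} throughout, and we set $\cO=\End(A_K)$. Since $L$ is a field, $A_K$ is simple over $K$. The automorphism $c$ acts on $L$ with fixed field $L^+$, hence as the complex conjugation $a\mapsto\bar a$. Thus $\cO$ is stable under conjugation, and $c(aP)=\bar a\,c(P)$ for $a\in\cO$ and $P\in A(K)$. By Galois descent for the extension $L/L^+$, the points \eqref{eq:P} form an $L$-basis of $A(K)\otimes\QQ$.

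For an embedding $\tau:L\to\oQ$ we put $\bar\tau(a)=\tau(\bar a)$. Let $e_\tau\in L\otimes\oQ$ be the primitive idempotent on which $L$ acts through $\tau$. The vectors $e_\tau P_i$ form a basis of $A(K)\otimes\oQ$. Letting $c$ act $\oQ$-linearly, we have
\begin{equation}\label{eq:ce}
c(e_\tau P_i)=e_{\bar\tau}P_i .
\end{equation}

For an embedding $\iota:K\to\oQ\subset\oQp$, let $A^\iota$ be the abelian variety obtained by extension of scalars. Let $\Phi_\iota$ be its CM type, that is the set of $\tau$ such that $e_\tau\Lie A^\iota\ne0$. It contains exactly one element of each pair $\{\tau,\bar\tau\}$, and the corresponding eigenspaces are lines. As $A$ is defined over $F$, we have $A^{\iota c}=A^{\iota}$, and the two actions of $\cO$ on this variety differ by complex conjugation.

\subsection{The biextension}
Fix a polarization $\phi:A\to A^*$ defined over $F$. Let $\cP$ be the pull-back by $1\times\phi$ of the Poincar\'e biextension. It is a biextension of $(A,A)$ by $\GG_m$, defined over $F$. We write $\cP_{P,Q}$ for its fibre above $(P,Q)$. The restriction
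\[
G_Q:=\cP|_{A\times\{Q\}}
\]
is the extension of $A$ by $\GG_m$ classified by $\phi(Q)$.

The biextensions of $(A,A)$ by $\GG_m$ are classified by $\Hom(A,A^*)$ and have no non-trivial automorphism (see \cite[\S 10.2]{De74}). Now $\phi$ is symmetric, and the Rosati involution of the CM field $L$ is complex conjugation. Hence there are unique isomorphisms of biextensions, defined over $K$, which we write on the fibres as
\[
s:\cP_{P,Q}\longrightarrow\cP_{Q,P},\qquad
\theta_a:\cP_{aP,Q}\longrightarrow\cP_{P,\bar aQ}\quad(a\in\cO).
\]
By uniqueness, $s\circ\theta_a=\theta_{\bar a}^{-1}\circ s$.

\section{The $p$-adic height pairings of a CM abelian variety}\label{sec:heights}

We follow the description of heights by splittings of $\cP$, due to Mazur and Tate \cite{MT83} and to Zarhin \cite{Za90}.

\subsection{Local terms}\label{subsec:local}
Fix an embedding $\iota$ of $K$. In this subsection $A$ and $\cP$ are viewed over $\oQp$ through $\iota$.

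\begin{definition}\label{def:log}
A \emph{logarithm} on $\cP$ is a map $\lambda:\cP(\oQp)\to\oQp$ such that
\begin{enumerate}
\item $\lambda(t\cdot x)=\log t+\lambda(x)$ for $t\in\oQp^\times$;
\item on each of the groups $\mathbf G=\cP|_{A\times\{Q\}}$ and $\mathbf G=\cP|_{\{P\}\times A}$, the map $\lambda$ is a group morphism whose restriction to $\mathbf G_f$ is the composite of $\log_{\mathbf G}$ with a $\oQp$-linear form.
\end{enumerate}
It is \emph{balanced} if $\lambda(\theta_a x)=\lambda(x)$ for all $a\in\cO$, all points $P,Q$ and all $x\in\cP_{aP,Q}$.
\end{definition}

Each complement $W$ of $\mathrm H^0(A,\Omega^1)$ in $\mathrm H^1_{\mathrm{dR}}(A)$ defines a logarithm $\lambda_W$ (see \cite{Za90,Co91,IW03}). We recall how. The pairs formed by an extension of $A$ by $\GG_m$ and a linear retraction of its Lie algebra onto $\Lie\GG_m$ are the points of the universal vector extension $A^\natural$ of $A^*$, whose Lie algebra is $\mathrm H^1_{\mathrm{dR}}(A)$. The point $\phi(Q)$ has a unique lift to $A^\natural$ with logarithm in $W$. This lift is a retraction $\eta_Q:\Lie G_Q\to\Lie\GG_m$. On $G_Q$, the map $\lambda_W$ is the unique group morphism which equals $\log$ on $\GG_m$ and $\eta_Q\circ\log_{G_Q}$ on $(G_Q)_f$. Since $\eta_Q$ is additive and locally analytic in $Q$, condition (2) also holds for the second group law.

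The space $\mathrm H^1_{\mathrm{dR}}(A)$ is free of rank one over $L\otimes\oQp$. So there is exactly one $L$-stable complement $W$, and we denote by
\[
\lambda_\iota
\]
the corresponding logarithm. The embeddings $\iota$ and $\iota c$ give the same $W$, whence
\begin{equation}\label{eq:iotac}
\lambda_{\iota c}=\lambda_\iota .
\end{equation}
If $A$ has good ordinary reduction, $W$ is the unit root subspace, because the latter is stable under endomorphisms.

\begin{lemma}\label{lem:balanced}
\begin{enumerate}
\item The difference of two logarithms takes on $\cP_{P,Q}$ the constant value $\beta(\log_AP,\log_AQ)$, for some bilinear form $\beta$ on $\Lie A$.
\item The map $\lambda_\iota$ is the only balanced logarithm, and $\lambda_\iota\circ s=\lambda_\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ By Definition \ref{def:log}, the difference is constant on the fibres and defines a biadditive function of $(P,Q)$. It vanishes if $P$ or $Q$ is torsion, so it is a biadditive function $\beta$ of $(\log_AP,\log_AQ)$. For fixed $Q$ it is given by a linear form on $\Lie G_Q$ which vanishes on $\Lie\GG_m$. Thus $\beta$ is linear in its first variable, and likewise in the second.

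$(2)$ The isomorphism $\theta_a$ identifies $G_{\bar aQ}$ with the pull-back $a^*G_Q$. Since $W$ is stable under $a^*$, the retraction $\eta_{\bar aQ}$ is the pull-back of $\eta_Q$. Hence $\lambda_\iota$ is balanced.

The difference $\beta$ of two balanced logarithms satisfies $\beta(au,u')=\beta(u,\bar au')$. For $u\in e_\tau\Lie A$ and $u'\in e_{\tau'}\Lie A$ with $\tau,\tau'\in\Phi_\iota$, this reads
\[
\big(\tau(a)-\bar\tau'(a)\big)\,\beta(u,u')=0\qquad\text{for all }a\in\cO .
\]
As $\bar\tau'\notin\Phi_\iota$, we have $\tau\neq\bar\tau'$, and so $\beta=0$. Finally $\lambda_\iota\circ s$ is a logarithm, and it is balanced because $s\circ\theta_a=\theta_{\bar a}^{-1}\circ s$. It is therefore equal to $\lambda_\iota$.
\end{proof}

\subsection{Global pairings}
Set
\[
\cX=\Hom_{\mathrm{cont}}(\mathbb A_K^\times/K^\times,\QQ_p)\otimes\oQp ,\qquad
\cX^-=\{\rho\in\cX \;;\; \rho\circ c=-\rho\}.
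\]
The $\ZZ_p$-extensions of $K$ correspond to the lines of $\cX$ which are defined over $\QQ_p$. The component of $\rho\in\cX$ at a finite place $v$ can be written in a unique way as
\[
\rho_v(t)=\sum_{\iota\mid v}m_\iota(\rho)\log\iota(t)+n_v(\rho)\ord_v(t).
\]
Here $\iota$ runs over the embeddings of $K$ which induce $v$, and the sum is empty if $v\nmid p$. Since the class number is finite, $\rho$ is determined by the $m_\iota(\rho)$. A family $(m_\iota)$ occurs if and only if $\sum_\iota m_\iota\log\iota(t)=0$ for all $t\in\cO_K^\times$.

The cyclotomic character $\rho_\cyc$ is the one with all $m_\iota$ equal to $1$. For a unit $t$, the quotient $t/c(t)$ is a root of unity. Hence for each $\iota$ there is a character
\[
\rho_\iota\in\cX^-\quad\text{with}\quad m_\iota=1,\quad m_{\iota c}=-1,\quad m_{\iota'}=0\ \text{ for }\iota'\ne\iota,\iota c ,
\]
and these characters span $\cX^-$. Let $\alpha\in K^\times$ generate a power $v^h$ of $v$, with $h\ge1$. The equality $\rho_\iota(\alpha)=0$ gives
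\begin{equation}\label{eq:nv}
n_v(\rho_\iota)=-\tfrac1h\log\iota\big(\alpha/c(\alpha)\big)\in\cL .
\end{equation}

Let $\nu_v:\cP(K_v)\to\QQ$ be the canonical splitting of $\ord_v$, defined by the N\'eron model \cite[\S 1.5]{MT83}. It is additive for both group laws, it satisfies $\nu_v(t\cdot x)=\ord_v(t)+\nu_v(x)$, and it is functorial. For $x\in\cP(K)$, it vanishes at $x$ for almost all $v$. The \emph{height pairing} attached to $\rho$ is
\begin{equation}\label{eq:height}
\langle P,Q\rangle_\rho=\sum_\iota m_\iota(\rho)\,\lambda_\iota(\iota x)+\sum_v n_v(\rho)\,\nu_v(x),
\qquad P,Q\in A(K),\quad x\in\cP_{P,Q}(K).
\end{equation}
It does not depend on $x$, because $\rho$ vanishes on $K^\times$. If $A$ has good ordinary reduction above $p$, it is the canonical pairing of Schneider and of Mazur and Tate, by Coleman's comparison theorem \cite{Co91} (see also \cite{IW03}). For other choices of the complements $W$, see Remark \ref{rem:other}.

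The pairing \eqref{eq:height} is biadditive, and linear in $\rho$. By Lemma \ref{lem:balanced}, by \eqref{eq:iotac} and by the functoriality of the $\nu_v$, it satisfies
\begin{equation}\label{eq:props}
\langle P,Q\rangle_\rho=\langle Q,P\rangle_\rho,\qquad
\langle aP,Q\rangle_\rho=\langle P,\bar aQ\rangle_\rho,\qquad
\langle cP,cQ\rangle_\rho=\langle P,Q\rangle_{\rho\circ c}.
\end{equation}
We extend it by bilinearity to $A(K)\otimes\oQp$. The words \emph{radical} and \emph{non-degenerate} refer to this space.

\subsection{Gram matrices}
For each embedding $\tau$ of $L$, put
\[
H_\tau(\rho)=\big(\langle e_\tau P_i,P_j\rangle_\rho\big)_{1\le i,j\le r}.
\]

\begin{lemma}\label{lem:gram}
\begin{enumerate}
\item We have $H_\tau(\rho\circ c)=H_{\bar\tau}(\rho)=H_\tau(\rho)^t$. In particular $H_\tau(\rho_\cyc)$ is symmetric, and $H_\tau(\rho)$ is alternating for $\rho\in\cX^-$.
\item A vector $\sum_{\tau,i}x_{\tau,i}\,e_\tau P_i$ lies in the radical of $\langle\cdot,\cdot\rangle_\rho$ if and only if $(x_{\tau,1},\dots,x_{\tau,r})H_\tau(\rho)=0$ for every $\tau$.
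\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:props}, the adjoint of $e_\tau$ is $e_{\bar\tau}$. Using also \eqref{eq:ce}, we get
\[
\langle e_\tau P_i,P_j\rangle_{\rho\circ c}=\langle e_{\bar\tau}P_i,P_j\rangle_\rho=\langle P_i,e_\tau P_j\rangle_\rho=\langle e_\tau P_j,P_i\rangle_\rho ,
\]
which is $(1)$. Moreover $\langle e_\tau P_i,e_{\tau'}P_j\rangle_\rho$ equals $H_\tau(\rho)_{i,j}$ if $\tau'=\bar\tau$, and is zero otherwise. This gives $(2)$.
\end{proof}

Thus the pairing is non-degenerate if and only if the \emph{regulator}
\[
\Reg(\rho)=\prod_{\tau\in\Phi}\det H_\tau(\rho)
\]
is non-zero, where $\Phi$ is any CM type of $L$. The regulator is a homogeneous polynomial of degree $gr$ on $\cX$, which does not depend on $\Phi$.

\section{Construction of a semi-abelian variety with complex multiplication}\label{sec:G}

In this section we fix $\iota$ and use it to view $K$ as a subfield of $\oQ$. For $P,Q\in A(K)$, two algebraic points of $\cP_{P,Q}$ differ by an element of $\oQ^\times$. So the class
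\[
b(P,Q):=\lambda_\iota(x)\bmod\cL,\qquad x\in\cP_{P,Q}(\oQ),
\]
does not depend on $x$. We extend $b$ to a $\oQ$-bilinear map on $A(K)\otimes\oQ$, with values in $\oQp/\cL$. By Lemma \ref{lem:balanced}, it is symmetric and $b(aP,Q)=b(P,\bar aQ)$. Therefore
\begin{equation}\label{eq:swap}
b(e_{\bar\tau}P_i,P_j)=b(e_\tau P_j,P_i).
\end{equation}

\subsection{The extension $G$}
Let $X=\cO^r$, with canonical basis $\varepsilon_1,\dots,\varepsilon_r$. Let $w:X\to A(K)$ be the $\cO$-linear map with $w(\varepsilon_j)=P_j$. Let $T=\Hom(X,\GG_m)$ be the split torus with character group $X$, and let
\[
0\longrightarrow T\longrightarrow G\longrightarrow A\longrightarrow0
\]
be the extension over $K$ classified by $\phi\circ w$. As in \cite[\S 10.2]{De74}, a point $R$ of $G$ above $P\in A$ is a family of points
\[
R_x\in\cP_{P,w(x)}\qquad(x\in X)
\]
which is additive in $x$ for the second group law of $\cP$. The map $R\mapsto R_x$ is a morphism $G\to G_{w(x)}$, and it induces the character $x$ on $T$.

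For $a\in\cO$, the formula
\[
([a]R)_x=\theta_a^{-1}(R_{\bar ax})\in\cP_{aP,w(x)}
\]
defines an endomorphism $[a]$ of $G$. It induces $a$ on $A$, and it sends $t\in T$ to $x\mapsto t(\bar ax)$. An endomorphism of $G$ is determined by the endomorphisms that it induces on $T$ and on $A$, so $a\mapsto[a]$ is a ring morphism. In this way the $\oQ$-vector space $\Lie G$ becomes a module over $\cO\otimes\oQ=L\otimes\oQ$.

Now let $\tau\notin\Phi_\iota$. Since $e_\tau\Lie A=0$, we have
\begin{equation}\label{eq:intorus}
e_\tau\Lie G=e_\tau\Lie T\subset\Lie T=\Hom(X,\oQ).
\end{equation}
This allows us to define linear forms on $\Lie G$ by
\[
\ell_{\tau,j}(u)=(e_\tau u)(\varepsilon_j)\qquad(\tau\notin\Phi_\iota,\ 1\le j\le r).
\]

\begin{lemma}\label{lem:forms}
The $gr$ linear forms $\ell_{\tau,j}$ are defined over $\oQ$ and linearly independent.
\end{lemma}

\begin{proof}
They are defined over $\oQ$ by construction. The space $e_\tau\Lie T$ consists of the additive maps $t:X\to\oQ$ such that $t(\bar ax)=\tau(a)t(x)$. As $X$ is free over $\cO$, the values $t(\varepsilon_1),\dots,t(\varepsilon_r)$ of such a map can be prescribed arbitrarily. Moreover $\ell_{\tau,j}$ vanishes on $e_{\tau'}\Lie T$ for $\tau'\ne\tau$. The lemma follows.
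\end{proof}

\begin{lemma}\label{lem:lifts}
There are an integer $N\ge1$ and points $R_1,\dots,R_r\in G(K)\cap G_f$ such that $R_i$ lies above $NP_i$.
\end{lemma}

\begin{proof}
Let $v$ be the place induced by $\iota$, and let $U$ be a compact open subgroup of $G(K_v)$. Its image in the compact group $A(K_v)$ is open, so it contains all the $NP_i$ for some $N\geq1$. The fibre of $G$ above $NP_i$ is a torsor under the split torus $T$, hence it is isomorphic to $T$ over $K$. Its $K$-points are therefore dense in its $K_v$-points, and one of them lies in $U$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\alpha_1,\dots,\alpha_m\in\oQ^\times$ be multiplicatively independent. Then the point
\[
\gamma=(R_1,\dots,R_r,\alpha_1,\dots,\alpha_m,1)
\]
generates a Zariski dense subgroup of $\mathbf G=G^r\times\GG_m^m\times\GG_a$.
\end{lemma}

\begin{proof}
We first show that $(NP_1,\dots,NP_r)$ generates a Zariski dense subgroup of $A^r$. The neutral component of the closure of this subgroup is an abelian subvariety defined over $K$. Suppose that it is proper. Since $A_K$ is simple, it is then killed by a non-zero $K$-morphism $A^r\to A$. This gives a non-trivial $L$-linear relation between the $P_i$ in $A(K)\otimes\QQ$, which is impossible.

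Next, $G$ has no non-trivial character. Indeed, if a character of $G$ restricts to $x\in X$ on $T$, the extension $G_{w(x)}$ splits. Then $w(x)$ is torsion, so $x=0$. The character thus factors through $A$, and it is trivial.

Let $B$ be the Zariski closure of the subgroup generated by $\gamma$. By the first step $B$ maps onto $A^r$. Hence $\mathbf G/B$ is a quotient of $T^r\times\GG_m^m\times\GG_a$, and it is affine. The image of $G^r$ in $\mathbf G/B$ is an affine semi-abelian variety, that is a torus, and by the second step it is trivial. So $B$ contains $G^r$. Finally $B/G^r$ contains $(\alpha_1,\dots,\alpha_m,1)$, which generates a Zariski dense subgroup of $\GG_m^m\times\GG_a$. Thus $B=\mathbf G$.
\end{proof}

\subsection{Local heights as linear forms in logarithms}

\begin{lemma}\label{lem:linear}
Let $R\in G(K)\cap G_f$ lie above $P\in A(K)$. For $\tau\notin\Phi_\iota$ and $1\le j\le r$, we have
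\[
b(e_\tau P,P_j)=\ell_{\tau,j}(\log_GR)\bmod\cL .
\]
\end{lemma}

\begin{proof}
Compose the morphism $G\to G_{P_j}$, $S\mapsto S_{\varepsilon_j}$, with $\lambda_\iota$. By Definition \ref{def:log} (2), there is a linear form $\Lambda_j$ on $\Lie G\otimes\oQp$ such that
\[
\lambda_\iota(S_{\varepsilon_j})=\Lambda_j(\log_GS)\qquad\text{for all }S\in G_f .
\]
By Definition \ref{def:log} (1), the restriction of $\Lambda_j$ to $\Lie T\otimes\oQp$ is the evaluation at $\varepsilon_j$.

For $a\in\cO$, the point $([a]R)_{\varepsilon_j}$ is an algebraic point of $\cP_{aP,P_j}$, and $[a]R$ belongs to $G_f$. Therefore
\[
b(aP,P_j)=\Lambda_j(a\log_GR)\bmod\cL .
\]
Both sides make sense for $a\in\cO\otimes\oQ$ and are $\oQ$-linear in $a$. So the equality also holds for $a=e_\tau$. By \eqref{eq:intorus}, the vector $e_\tau\log_GR$ lies in $\Lie T\otimes\oQp$. The value of $\Lambda_j$ at this vector is thus $(e_\tau\log_GR)(\varepsilon_j)=\ell_{\tau,j}(\log_GR)$.
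\end{proof}

\begin{proposition}\label{prop:local}
The $gr^2$ classes $b(e_\tau P_i,P_j)$, for $\tau\notin\Phi_\iota$ and $1\le i,j\le r$, are linearly independent over $\oQ$ in $\oQp/\cL$.
\end{proposition}

\begin{proof}
Suppose that $\sum_{\tau,i,j}\xi_{\tau,i,j}\,b(e_\tau P_i,P_j)=0$ with $\xi_{\tau,i,j}\in\oQ$. Multiply this relation by $N$, and apply Lemma \ref{lem:linear} to the points $R_i$ of Lemma \ref{lem:lifts}. We obtain an equality
\begin{equation}\label{eq:relation}
\sum_{\tau,i,j}\xi_{\tau,i,j}\,\ell_{\tau,j}(\log_GR_i)+\sum_{k=1}^m\mu_k\log\alpha_k+\mu_0=0
\end{equation}
in $\oQp$, with $\mu_0,\dots,\mu_m\in\oQ$ and $\alpha_1,\dots,\alpha_m\in\oQ^\times$.

Each $\alpha_k$ has a positive power which is the product of a power of $p$ and of an algebraic number as close to $1$ as we wish. So we may assume that the $\alpha_k$ lie in a torsion-free open subgroup of $(\GG_m)_f$. Replacing them by a basis of the group that they generate, we may also assume that they are multiplicatively independent.

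The point $\gamma$ of Lemma \ref{lem:dense} then belongs to $\mathbf G(\oQ)\cap\mathbf G_f$ and generates a Zariski dense subgroup. The left-hand side of \eqref{eq:relation} is the value at $\log_{\mathbf G}\gamma$ of a linear form defined over $\oQ$. By Theorem \ref{thm:AST} this form is zero. Its restriction to the $i$-th factor $\Lie G$ is $\sum_{\tau,j}\xi_{\tau,i,j}\,\ell_{\tau,j}$. By Lemma \ref{lem:forms}, all the $\xi_{\tau,i,j}$ vanish.
\end{proof}

\section{Study of the rank of the anticyclotomic pairings}\label{sec:rank}

\begin{theorem}\label{thm:main}
Let $A$ satisfy \eqref{eq:CM}, let $p$ be any prime, let $\iota:K\to\oQp$ be an embedding, and let $\Phi$ be a CM type of $L$. Then the numbers
\[
H_\tau(\rho_\iota)_{i,j}\qquad(\tau\in\Phi,\ 1\le i<j\le r)
\]
are linearly independent over $\oQ$ modulo $\cL$. In particular each of them is transcendental.
\end{theorem}

\begin{proof}
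By Lemma \ref{lem:gram} we have $H_{\bar\tau}(\rho_\iota)=-H_\tau(\rho_\iota)$. We may therefore assume that $\Phi$ is the complement of $\Phi_\iota$.

Let $P,Q\in A(K)$ and $x\in\cP_{P,Q}(K)$. Since $\cP$ is defined over $F$, the point $cx$ belongs to $\cP_{cP,cQ}(K)$. By \eqref{eq:height} and \eqref{eq:iotac},
\[
\langle P,Q\rangle_{\rho_\iota}=\lambda_\iota(\iota x)-\lambda_\iota\big(\iota(cx)\big)+\sum_vn_v(\rho_\iota)\,\nu_v(x).
\]
The last sum lies in $\cL$ by \eqref{eq:nv}. Hence
\[
\langle P,Q\rangle_{\rho_\iota}\bmod\cL=b(P,Q)-b(cP,cQ),
\]
and this identity extends by bilinearity to $A(K)\otimes\oQ$. Using \eqref{eq:ce} and then \eqref{eq:swap}, we find
\begin{align*}
H_\tau(\rho_\iota)_{i,j}\bmod\cL&=b(e_\tau P_i,P_j)-b(e_{\bar\tau}P_i,P_j)\\
&=b(e_\tau P_i,P_j)-b(e_\tau P_j,P_i).
\end{align*}
For $\tau\notin\Phi_\iota$ and $i<j$, these differences are linearly independent by Proposition \ref{prop:local}.
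\end{proof}

\subsection{Non-degeneracy in rank two}

\begin{corollary}\label{cor:ranktwo}
Suppose that $r=2$.
\begin{enumerate}
\item For every $\iota$, the pairing $\langle\cdot,\cdot\rangle_{\rho_\iota}$ is non-degenerate.
\item The characters $\rho\in\cX^-$ whose pairing is degenerate form a union of at most $g$ hyperplanes. In particular, the anticyclotomic $\ZZ_p$-extensions of $K$ with non-degenerate height form a dense open subset of the projective space which parametrizes them.
\item If $F=\QQ$, the height is non-degenerate for the anticyclotomic $\ZZ_p$-extension of $K$. It is degenerate for at most $2g$ of the $\ZZ_p$-extensions of $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\rho\in\cX^-$, the matrix $H_\tau(\rho)$ is alternating of size two. Hence
\[
\Reg(\rho)=\prod_{\tau\in\Phi}H_\tau(\rho)_{1,2}^{\,2}.
\]
Each $H_\tau(\rho)_{1,2}$ is a linear form in $\rho$, and by Theorem \ref{thm:main} it does not vanish at $\rho_\iota$. This proves $(1)$ and $(2)$.

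If $F=\QQ$, then $\cX^-$ is the line spanned by $\rho_\iota$, and $(\rho_\cyc,\rho_\iota)$ is a basis of $\cX$. Since $H_\tau(\rho_\cyc)$ is symmetric, we have
\begin{equation}\label{eq:binary}
\Reg(x\rho_\cyc+y\rho_\iota)=\prod_{\tau\in\Phi}\Big(x^2\det H_\tau(\rho_\cyc)+y^2H_\tau(\rho_\iota)_{1,2}^{\,2}\Big).
\end{equation}
This binary form has degree $2g$ and is not zero. It vanishes on at most $2g$ lines, which proves $(3)$.
\end{proof}

\begin{remark}\label{rem:other}
At a non-ordinary prime one often uses a complement other than the $L$-stable one, for instance an eigenline of Frobenius if $g=1$. Statement $(1)$ remains true for any $L^+$-stable complement $W$, provided that the same one is used for $\iota$ and for $\iota c$.

Indeed, by Lemma \ref{lem:balanced} (1), the difference $\lambda_W-\lambda_\iota$ is given by a bilinear form $\beta$. The elements of $L^+$ are self-adjoint for $\beta$, so the lines $e_\tau\Lie A^\iota$, $\tau\in\Phi_\iota$, are pairwise orthogonal. The pairing of $P$ and $Q$ is modified by
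\[
\beta(\log_A\iota P,\log_A\iota Q)-\beta(\log_A\iota cP,\log_A\iota cQ).
\]
The new pairing is thus an orthogonal sum over $\tau\in\Phi_\iota$. In the basis $e_\tau P_1,e_\tau P_2,e_{\bar\tau}P_1,e_{\bar\tau}P_2$, the matrix of a summand is
\[
\begin{pmatrix}S&H\\-H&-S\end{pmatrix},
\]
where $H=H_\tau(\rho_\iota)$ and $S$ is symmetric of rank at most one. Its determinant is $\det(S+H)\det(S-H)=H_{1,2}^4$, which is not zero.
\end{remark}

\subsection{The radical in higher rank}
If $r$ is odd, the alternating matrices $H_\tau(\rho_\iota)$ are singular. The radical then meets each eigenspace of $L$ in at least a line.

\begin{corollary}\label{cor:radical}
Let $\mathcal R\subseteq A(K)\otimes\oQp$ be the radical of $\langle\cdot,\cdot\rangle_{\rho_\iota}$.
\begin{enumerate}
\item If $r\ge2$, then $\mathcal R\cap\big(A(K)\otimes\oQ\big)=0$.
\item If $r=3$, then $\mathcal R$ is free of rank one over $L\otimes\oQp$. It is contained in no proper subspace of $A(K)\otimes\oQp$ defined over $\oQ$.
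\end{enumerate}
\end{corollary}

\begin{proof}
Fix $\tau$ and write $H=H_\tau(\rho_\iota)$. We use the description of $\mathcal R$ in Lemma \ref{lem:gram} (2).

$(1)$ Let $x_1,\dots,x_r\in\oQ$ satisfy $\sum_ix_iH_{i,j}=0$ for all $j$. For fixed $j$ we have $H_{j,j}=0$, and the $H_{i,j}$ with $i\ne j$ are linearly independent over $\oQ$ by Theorem \ref{thm:main}. So $x_i=0$ for $i\ne j$. As $r\ge2$, all the $x_i$ vanish.

$(2)$ The matrix $H$ is alternating of size three and is not zero, so it has rank two. Hence $e_\tau\mathcal R$ is the line spanned by
\[
H_{2,3}\,e_\tau P_1-H_{1,3}\,e_\tau P_2+H_{1,2}\,e_\tau P_3 .
\]
The three coordinates of this vector are linearly independent over $\oQ$. A linear form defined over $\oQ$ which vanishes on $\mathcal R$ therefore vanishes at every $e_\tau P_i$, and it is zero.
\end{proof}

\begin{remark}
Suppose that $F=\QQ$ and that $A$ has good ordinary reduction at $p$. The universal norms from a $\ZZ_p$-extension lie in the radical of the corresponding height pairing \cite[\S 1.11]{MT83}. So, as soon as $r\ge2$, no point of infinite order of $A(K)$ is a universal norm from the anticyclotomic $\ZZ_p$-extension.
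\end{remark}

\section{Example: elliptic curves of rank two over $\QQ$}\label{sec:example}

Let $E$ be an elliptic curve over $\QQ$ with complex multiplication by the ring of integers of $K$, and suppose that $E(\QQ)$ has rank two. Let $p>3$ be a prime of good ordinary reduction, so that $p=\fp\bar\fp$ splits in $K$. Choose $\iota$ inducing $\fp$.

The character $\rho_\cyc+\rho_\iota$ corresponds to the $\ZZ_p$-extension of $K$ unramified outside $\fp$. By \eqref{eq:binary} and Theorem \ref{thm:main}, the difference
\[
\Reg(\rho_\cyc+\rho_\iota)-\Reg(\rho_\cyc)=\Reg(\rho_\iota)
\]
is transcendental. Consequently at least one of the two classical heights of $E$, the cyclotomic one and the $\fp$-adic one, is non-degenerate.

We now turn to the anticyclotomic $\ZZ_p$-extension $D_\infty/K$. Identify $\ZZ_p[[\Gal(D_\infty/K)]]$ with $\ZZ_p[[z]]$, the trivial character corresponding to $z=0$. Let $Y$ be the Pontryagin dual of the $p^\infty$-Selmer group of $E$ over $D_\infty$. Let $L_p^{\ac}(E,z)$ be the restriction to the anticyclotomic line of Katz's two-variable $p$-adic $L$-function of $E$; it is denoted by $\mathcal L_0$ in the introduction of \cite{AH06}. We use the following known results.
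\begin{enumerate}
\item[(a)] (Mazur's control theorem \cite{Ma72}.) The $\ZZ_p$-rank of $Y/zY$ is the corank of the $p^\infty$-Selmer group of $E$ over $K$.
\item[(b)] (Perrin-Riou \cite{PR84,PR92}, Schneider \cite{Sc85}.) Suppose that $\Sha(E/K)[p^\infty]$ is finite and that the canonical height pairing attached to $D_\infty/K$ is non-degenerate. Then $Y$ is a torsion module, and its characteristic series vanishes at $z=0$ to order exactly $\operatorname{rank}_\ZZ E(K)$.
\item[(c)] (Rubin's main conjecture \cite{Ru91} on the anticyclotomic line; see \cite[Introduction and \S 1.2]{AH06}.) We have $Y=Y_\fp\oplus Y_{\bar\fp}$, and the two summands are isomorphic up to the inversion of $\Gal(D_\infty/K)$. The module $Y_{\bar\fp}$ is torsion if and only if $L_p^{\ac}(E,z)\ne0$. In this case $L_p^{\ac}(E,z)$ generates its characteristic ideal, after extending scalars and inverting $p$.
\end{enumerate}

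\begin{theorem}\label{thm:Katz}
With the above notations, the following conditions are equivalent:
\begin{enumerate}
\item the group $\Sha(E/\QQ)[p^\infty]$ is finite;
\item the module $Y$ is torsion, and its characteristic series vanishes at $z=0$ to order exactly four;
\item the function $L_p^{\ac}(E,z)$ vanishes at $z=0$ to order exactly two.
\end{enumerate}
\end{theorem}

\begin{proof}
The quadratic twist of $E$ by $K$ is isogenous to $E$ over $\QQ$. Hence $E(K)$ has rank four over $\ZZ$, and if $\delta$ denotes the corank of $\Sha(E/\QQ)[p^\infty]$, the corank of $\Sha(E/K)[p^\infty]$ is $2\delta$.

Assume $(1)$. Then $\Sha(E/K)[p^\infty]$ is finite. The anticyclotomic height is non-degenerate by Corollary \ref{cor:ranktwo}, and (b) gives $(2)$.

Assume $(2)$. The order at $z=0$ of the characteristic series of a torsion module $Y$ is at least the rank of $Y/zY$. By (a) we get $4\ge4+2\delta$. So $\delta=0$, which is $(1)$.

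Finally, the inversion of $\Gal(D_\infty/K)$ preserves the order of a series at $z=0$. By (c), the module $Y$ is torsion if and only if $L_p^{\ac}(E,z)\ne0$, and then its characteristic series has twice the order of $L_p^{\ac}(E,z)$. Thus $(2)$ and $(3)$ are equivalent.
\end{proof}

\begin{example}
The five curves
\[
y^2=x^3-Dx,\qquad D=-14,\ 17,\ -33,\ -34,\ -39,
\]
have complex multiplication by $\ZZ[\mathrm i]$ and rank two. By Corollary \ref{cor:ranktwo}, their anticyclotomic heights are non-degenerate for every prime $p$. Coates, Liang and Sujatha \cite[Theorem 1.3]{CLS10} proved that their groups $\Sha(E/\QQ)[p^\infty]$ are finite for all good primes $p\equiv1\bmod4$ below $30000$. For these primes, $L_p^{\ac}(E,z)$ therefore has a zero of order exactly two at $z=0$.
\end{example}

\end{document}
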